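# Hyperbolic polynomials and signed permutations

Claude

*Autonomous unpublished manuscript*

### A short proof of the graph expansion for Mehler kernel theories

**Abstract.** Krajewski, Rivasseau and Vignes-Tourneret showed that the first hyperbolic polynomial of the Grosse–Wulkenhaar model is an evaluation of a topological polynomial of ribbon graphs with flags. We give a short direct proof. After one matrix multiplication, the defining determinant expands into terms $\det(1-\pi)$, where $\pi$ is a signed permutation matrix whose cycles are the vertices of a partial dual. The same computation gives the second hyperbolic polynomial and the factorization at the critical frequency.

## Introduction

For field theories built on the heat kernel, the polynomials of the parametric representation are evaluations of the Tutte polynomial or, on Moyal space, of the Bollobás–Riordan polynomial [8]. The Grosse–Wulkenhaar model [5] is built on the Mehler kernel instead, and its amplitudes are governed by two *hyperbolic polynomials* $\mathrm{HU}$ and $\mathrm{HV}$. Gurau and Rivasseau [6] introduced them, wrote the coefficients of $\mathrm{HU}$ as squares of Pfaffians, and computed leading terms.

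The complete evaluation is the main theorem of Krajewski, Rivasseau and Vignes-Tourneret [9]: $\mathrm{HU}$ is a specialization of a ribbon graph polynomial $\mathcal Q$, defined by a sum over partial duals. Their proof, the only one we know of, establishes a four-term recursion by Grassmann integration. It separates loops from other edges, changes the triangulation of a vertex to suit the loop being removed, and follows signs and powers of $2$ through each case. A perfect matching argument gives the initial values, and a recursive characterization of $\mathcal Q$ concludes. Further Gaussian integrations then determine $\mathrm{HV}$.

We compute the determinant directly, with no recursion and no distinction between kinds of edges. A Moyal vertex is made of triangles. If $\rho$ is the permutation that rotates all the triangles, the oscillating part of the amplitude has matrix $\zeta=\rho^{-1}-\rho$, and $\rho^3=1$ gives
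$$(1+\rho)\,\zeta=1-\rho .$$
We therefore multiply by $1+\rho$ and expand by columns. Every term becomes a product over the cycles of a permutation, and these products are the terms of $\mathcal Q$. Only elementary properties of determinants are used.

Several ingredients have earlier sources. The expansion along short and long variables comes from [6], and the triangles and the statements to be proved come from [9]. The identity above says that $\zeta$ is the Cayley transform of $\rho$. It reflects the fact that an odd polygon is determined by the midpoints of its sides, which is classical in the Weyl calculus, as is the Cayley transform [11, 12]. Determinants of the form $\det(1-\text{scattering matrix})$ are standard for quantum graphs [7]. Skew-symmetric matrices whose minors detect the subgraphs with one boundary component go back to Bouchet [1] and underlie the matrix–quasi-tree theorems [10, 3, 13]. None of these results is assumed below. Our contribution is the application of the Cayley transform to the determinant of [9], and the resulting explicit sum for $\mathrm{HV}$.

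Section 1 describes ribbon graphs and the polynomial $\mathcal Q$ in terms of permutations. Section 2 recalls the definition of the hyperbolic polynomials. Section 3 evaluates them; the proof of the main theorem is §3.1. Section 4 treats the critical model.

## 1 Ribbon graphs

### 1.1 Permutations and flags

Permutations are composed from right to left. If $A$ is a set of disjoint pairs, $\iota_A$ is the product of the corresponding transpositions. To *erase* points from a permutation is to strike them out of its cycles, keeping a record of the cycles that become empty.

**Lemma 1.1.** *Let $\phi$ be a permutation and $Y$ a set of points disjoint from the pairs of $A$. Erasing $Y$ commutes with the operation $\phi\mapsto\phi\iota_A$.*

*Proof.* In either order, a point $a\notin Y$ is sent to the first term of $\phi\iota_Aa,\ \phi^2\iota_Aa,\dots$ that lies outside $Y$. Since $\phi$ and $\phi\iota_A$ agree on $Y$, the same cycles become empty. ∎

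**Definition 1.2 (Ribbon graph with flags).** A ribbon graph with flags $G$ consists of a finite set $H$ of *half-ribbons*, a permutation $\sigma$ of $H$, possibly with some empty cycles, and a set $E$ of disjoint pairs in $H$, called *edges*. The *vertices* are the cycles of $\sigma$, and $v(G)$ is their number. The half-ribbons that belong to no edge are the *flags*, and they form the set $F$.

The cycles of $\sigma$ list the half-ribbons counterclockwise. A vertex is *odd* or *even* according to its degree. These are the orientable ribbon graphs. They are the Feynman graphs of the model, and the graphs on which the determinant of [9] is defined.

### 1.2 Operations on edges and the polynomial $\mathcal Q$

The *cut* $G\vee e$ is obtained by removing $e$ from $E$, so that its halves become flags. The *deletion* $G-e$ is obtained by also erasing these halves. For $A\subset E$, Chmutov's *partial dual* $G^A$ [2] is obtained by replacing $\sigma$ with $\sigma\iota_A$; this is the orientable case of the description in [9, §1.5]. The vertices of $G^E$ are the *faces* of $G$.

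For $A,B\subset E$, let $G_{A,B}$ be the edgeless graph obtained from $G^A$ by cutting the edges in $B$ and deleting the others. It has $v(G^A)$ vertices. Its flags are the flags of $G$ together with the halves of the edges in $B$.

**Definition 1.3 (The polynomial $\mathcal Q$ [9]).** Writing $x^A=\prod_{e\in A}x_e$ and $A^c=E\setminus A$,
$$\mathcal Q_G(x,y,z,w,r)=\sum_{A,B\subset E}x^{A^c\cap B^c}\,y^{A\cap B^c}\,z^{A\cap B}\,w^{A^c\cap B}\prod_{v\text{ vertex of }G_{A,B}}r_{\deg v}.$$

The pair $(A,B)$ is *admissible* if all the vertices of $G_{A,B}$ are odd. Given variables $\Omega_e$ and $t_e$, its *weight* is
$$W_{A,B}=t^{A^c\cap B^c}\;\Omega^{A\cap B^c}\;(\Omega t^2)^{A\cap B}\;(t\Omega^2)^{A^c\cap B}.$$

## 2 Amplitudes of the Grosse–Wulkenhaar model

This section only recalls the setting of [9, §4] and puts it in matrix form.

### 2.1 Propagators and triangles

Positions lie in $\mathbb R^D$ with $D$ even. Let $J$ be the standard symplectic matrix and $\theta>0$ the deformation parameter. An edge $e$ has a frequency $\Omega_e$ and a Schwinger parameter $\alpha_e$, and $t_e=\tanh(2\Omega_e\alpha_e/\theta)$. Up to normalization, an edge with ends $y,y'$ contributes
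$$\exp-\frac1\theta\Big\{\frac{\Omega_e}{2t_e}(y-y')^2+\frac{\Omega_et_e}{2}(y+y')^2\Big\}.$$
Each vertex is represented by a plane tree of triangles glued at their corners. A triangle with counterclockwise corners $y_1,y_2,y_3$ contributes
$$\exp-\frac{2\imath}\theta\big\{y_1\cdot Jy_2+y_2\cdot Jy_3+y_3\cdot Jy_1\big\}.$$
A corner either carries a half-ribbon of $G$, or is *shared* by two triangles, or is *free*. The corners that do not carry a flag are *internal*. They form the set $I$, and their positions are integrated over. A flag $i$ has a fixed position $x_i$.

Fix any such representation, with $n$ triangles. Call *slot* a pair formed by a triangle and one of its corners. Let $X$ be the set of slots, and let $\rho$ send each slot to the next one in its triangle. We regard $H$ as a subset of $X$, and the shared corners as a set $S$ of pairs of slots. Since the triangles form one tree for each vertex,
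$$n=v(G)+|S|. \tag{2.1}$$
The cycles of $\rho\iota_S$ are the counterclockwise walks around these trees. That the trees represent the vertices of $G$ means that
$$\text{erasing }X\setminus H\text{ from }\rho\iota_S\text{ gives }\sigma. \tag{2.2}$$

Let $(\delta_a)_{a\in X}$ be the canonical orthonormal basis of $\mathbb R^X$. Permutations act on it by $\rho\,\delta_a=\delta_{\rho a}$. To each pair $p=\{a,a'\}\in E\cup S$ attach the *short* and *long* vectors
$$u_p=\frac{\delta_a-\delta_{a'}}{\sqrt2},\qquad v_p=\frac{\delta_a+\delta_{a'}}{\sqrt2}.$$
Together with the $\delta_a$ of the flags and of the free corners, they form an orthonormal basis $\mathcal B$. Define two operators by
$$\zeta=\rho^{-1}-\rho,\qquad Kb=k_b\,b\quad(b\in\mathcal B),$$
where $k_{u_e}=\Omega_e/t_e$ and $k_{v_e}=\Omega_et_e$ for $e\in E$, and $k_b=0$ otherwise.

For a corner $c$, let $\delta_c$ be the sum of the $\delta_a$ over its one or two slots, and set
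$$M_{cc'}=\langle\delta_c,(K+\zeta)\,\delta_{c'}\rangle .$$
The operator $K$ is symmetric and $\zeta$ is antisymmetric, so the product of all edge and triangle contributions is
$$\exp-\frac1\theta\sum_{c,c'}M_{cc'}\;y_c\cdot(1+\imath J)\,y_{c'}. \tag{2.3}$$

### 2.2 The hyperbolic polynomials

**Definition 2.1.** The hyperbolic polynomials of $G$ are
$$\mathrm{HU}_G=2^{v(G)}\,t^E\det M_{I,I},\qquad \mathrm{HV}_G=\sum_{i,j\in F}h_{ij}\;x_i\cdot(1+\imath J)\,x_j,$$
where
$$h_{ij}=2^{v(G)}\,t^E\det\begin{pmatrix}M_{I,I}&M_{I,j}\\ M_{i,I}&M_{ij}\end{pmatrix}.$$

**Remark 2.2 (Agreement with [9]).** In [9, §4.2] the short and long variables are imposed by Lagrange multipliers, and $\mathrm{HU}_G$ is defined as $2^{v(G)}t^E$ times the determinant of
$$\begin{pmatrix}k&1&0\\-1&0&U\\0&-{}^tU&\alpha\end{pmatrix}.$$
Here $k=\operatorname{diag}(\Omega_e/t_e,\Omega_et_e)$, the rows of $U$ are the $u_e$ and $v_e$, and $\alpha$ is the antisymmetric part of $M_{I,I}$. The block $\left(\begin{smallmatrix}k&1\\-1&0\end{smallmatrix}\right)$ has determinant $1$ and inverse $\left(\begin{smallmatrix}0&-1\\1&k\end{smallmatrix}\right)$. Its Schur complement is ${}^tUkU+\alpha=M_{I,I}$, so the two definitions agree.

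The second polynomial is characterized in [9] by the fact that, when $\mathrm{HU}_G\neq0$, the integral of (2.3) over the internal corners is proportional to $\exp(-\mathrm{HV}_G/\theta\,\mathrm{HU}_G)$. The quadratic form in (2.3) has symmetric matrix
$$M\otimes\tfrac{1+\imath J}2+{}^tM\otimes\tfrac{1-\imath J}2,$$
and $\frac{1\pm\imath J}2$ are complementary projectors. Gaussian integration therefore replaces $M$ by $M_{F,F}-M_{F,I}M_{I,I}^{-1}M_{I,F}$. The entries of this matrix are $h_{ij}/\mathrm{HU}_G$, as required.

## 3 Evaluation of the hyperbolic polynomials

### 3.1 The first hyperbolic polynomial

**Lemma 3.1.** *Let $\pi\delta_a=\varepsilon_a\delta_{\phi a}$, where $\phi$ is a permutation and the $\varepsilon_a$ are scalars. Then*
$$\det(1-\pi)=\prod_{\gamma\text{ cycle of }\phi}\Big(1-\prod_{a\in\gamma}\varepsilon_a\Big).$$

*Proof.* The matrix has one diagonal block for each cycle. In the Leibniz expansion of a block, only the identity and the cycle itself contribute. ∎

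**Theorem 3.2 (Main theorem of [9]).** *For every ribbon graph with flags $G$,*
$$\mathrm{HU}_G(\Omega,t)=\sum_{(A,B)\text{ admissible}}2^{v(G^A)}\,W_{A,B}.$$
*Equivalently, $\mathrm{HU}_G(\Omega,t)=\mathcal Q_G(t,\Omega,\Omega t^2,t\Omega^2,r)$ with $r_{2m+1}=2$ and $r_{2m}=0$.*

*Proof.* **Step 1: multiply by $1+\rho$.** Let $\mathcal B_0\subset\mathcal B$ consist of the $u_s$ for $s\in S$ and the $\delta_i$ for $i\in F$. Define an operator $L$ by
$$Lb=b\quad(b\in\mathcal B_0),\qquad Lb=(\zeta+k_b)\,b\quad(b\in\mathcal B\setminus\mathcal B_0).$$
It is block triangular, so $\det L$ is the principal minor of $K+\zeta$ on $\mathcal B\setminus\mathcal B_0$. One passes from $\mathcal B\setminus\mathcal B_0$ to $(\delta_c)_{c\in I}$ by an orthogonal change of basis on each edge and by multiplying each $v_s$ by $\sqrt2$. Hence $\det M_{I,I}=2^{|S|}\det L$. Lemma 3.1 gives $\det(1+\rho)=2^n$, so by (2.1)
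$$\mathrm{HU}_G=t^E\det N,\qquad N=(1+\rho)L .$$
Since $(1+\rho)\zeta=(1+\rho)(\rho^2-\rho)=1-\rho$, the columns of $N$ are
$$Nb=\begin{cases}(1+\rho)\,b&b\in\mathcal B_0,\\ (1-\rho)\,b+k_b\,(1+\rho)\,b&b\in\mathcal B\setminus\mathcal B_0.\end{cases}\tag{3.1}$$

**Step 2: expand by columns.** Only the columns $u_e$ and $v_e$, for $e\in E$, have two terms. Expand $\det N$ by multilinearity. In each of the resulting $4^{|E|}$ determinants, column $b$ is $(1-\tau_b\rho)\,b$ for some sign $\tau_b$. This determinant is therefore $\det(1-\rho\tau)$, where $\tau$ is the operator $b\mapsto\tau_bb$.

By (3.1), $\tau$ is $+1$ on a free corner, is $-1$ on a flag, and exchanges the two slots of a shared corner. On an edge $e$ there are four choices, which we record by two subsets $A,B\subset E$. The coefficient below includes the factor $t_e$ from $t^E$.

| $(\tau_{u_e},\tau_{v_e})$ | coefficient | $\tau$ on the halves of $e$ | $e$ belongs to |
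|---|---|---|---|
| $(+,+)$ | $t_e$ | identity | $A^c\cap B^c$ |
| $(-,+)$ | $\Omega_e$ | exchange | $A\cap B^c$ |
| $(+,-)$ | $\Omega_et_e^2$ | $-$exchange | $A\cap B$ |
| $(-,-)$ | $t_e\Omega_e^2$ | $-$identity | $A^c\cap B$ |

Writing $\pi_{A,B}=\rho\tau$, we obtain
$$\mathrm{HU}_G=\sum_{A,B\subset E}W_{A,B}\det(1-\pi_{A,B}),\qquad \pi_{A,B}\,\delta_a=\pm\,\delta_{\rho\iota_S\iota_Aa}.$$
The minus sign occurs exactly when $a$ is a flag of $G$ or a half of an edge of $B$, that is, when $a$ is a flag of $G_{A,B}$.

**Step 3: read off the cycles.** By (2.2) and Lemma 1.1, erasing $X\setminus H$ from $\rho\iota_S\iota_A$ gives $\sigma\iota_A$. So the cycles of $\pi_{A,B}$ are the vertices of $G_{A,B}$, and the minus signs along a cycle are the flags of that vertex. By Lemma 3.1,
$$\det(1-\pi_{A,B})=\prod_{v\text{ vertex of }G_{A,B}}\big(1-(-1)^{\deg v}\big).$$
This is $2^{v(G^A)}$ if $(A,B)$ is admissible, and $0$ otherwise. ∎

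In particular, $\mathrm{HU}_G$ does not depend on the chosen trees of triangles.

### 3.2 Reduction relation and partial duality

The recursion on which the original proof rests is now a consequence.

**Corollary 3.3.** *$\mathrm{HU}$ is multiplicative over disjoint unions. On an isolated vertex it equals $2$ if the number of flags is odd and $0$ if it is even. For every edge $e$,*
$$\mathrm{HU}_G=t_e\,\mathrm{HU}_{G-e}+t_e\Omega_e^2\,\mathrm{HU}_{G\vee e}+\Omega_e\,\mathrm{HU}_{G^e-e}+\Omega_et_e^2\,\mathrm{HU}_{G^e\vee e}.$$
*For every $A'\subset E$, the polynomial $\mathrm{HU}_{G^{A'}}$ is obtained from $\mathrm{HU}_G$ by exchanging $\Omega_e$ and $t_e$ for all $e\in A'$.*

*Proof.* The first two assertions are immediate from Theorem 3.2. For $A,B\subset E\setminus\{e\}$, Lemma 1.1 gives
$$G_{A,B}=(G-e)_{A,B},\qquad G_{A,B\cup e}=(G\vee e)_{A,B},$$
$$G_{A\cup e,B}=(G^e-e)_{A,B},\qquad G_{A\cup e,B\cup e}=(G^e\vee e)_{A,B}.$$
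Sorting the sum in Theorem 3.2 accordingly yields the relation. Finally, $(G^{A'})_{A\triangle A',B}=G_{A,B}$, and the exchange of variables turns $W_{A,B}$ into $W_{A\triangle A',B}$. ∎

**Remark 3.4.** The value on isolated vertices displayed in §5.1 of the arXiv version of [9] has "even" and "odd" interchanged. The values above are those used in its §5.2 and in its examples.

### 3.3 The second hyperbolic polynomial

Let $\Gamma$ be an edgeless graph with flags $i,j$. Set $\eta_{ij}(\Gamma)=0$ unless $i$ and $j$ lie on the same vertex and all the other vertices are odd. In that case, let $m$ be the degree of their vertex and $d(j,i)$ the number of counterclockwise steps from $j$ to $i$, and set
$$\eta_{ii}(\Gamma)=2^{v(\Gamma)-1}\big(1+(-1)^m\big),\qquad \eta_{ij}(\Gamma)=2^{v(\Gamma)}(-1)^{d(j,i)}\quad(i\ne j).$$

**Theorem 3.5.** *For all flags $i,j$ of $G$,*
$$h_{ij}=\sum_{A,B\subset E}W_{A,B}\;\eta_{ij}(G_{A,B}).$$

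*Proof.* Replace the column $\delta_i$ of $L$ by $\zeta\delta_j=(K+\zeta)\delta_j$. The determinant of $L$ becomes the minor of Step 1 bordered by row $i$ and column $j$, so Step 1 now computes $h_{ij}$. The corresponding column of $N$ becomes $(1-\rho)\delta_j$. In each term of Step 2 this equals $(1+\pi)\delta_j$ with $\pi=\pi_{A,B}$, because $\tau\delta_j=-\delta_j$. By Cramer's rule, the coefficient of $W_{A,B}$ is
$$\big\langle\delta_i,\ \operatorname{adj}(1-\pi)\,(1+\pi)\,\delta_j\big\rangle, \tag{3.2}$$
where $\operatorname{adj}$ denotes the adjugate matrix.

The adjugate is block diagonal over the cycles of $\pi$. Each block is the adjugate of the corresponding block of $1-\pi$, multiplied by the determinants of all the other blocks. So (3.2) vanishes unless $i$ and $j$ lie on one cycle and all the other vertices of $G_{A,B}$ are odd. In that case the other blocks contribute $2^{v(G^A)-1}$.

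Let the cycle of $i$ and $j$ have length $\ell$ and total sign $\varepsilon=(-1)^m$, where $m$ is the degree of its vertex in $G_{A,B}$. On this cycle $\pi^\ell=\varepsilon$, so
$$(1-z\pi)\big(1+z\pi+\dots+(z\pi)^{\ell-1}\big)=1-\varepsilon z^\ell=\det(1-z\pi).$$
The second factor is thus $\operatorname{adj}(1-z\pi)$ for generic $z$, hence for all $z$. At $z=1$ we get
$$\operatorname{adj}(1-\pi)(1+\pi)=1+\varepsilon+2(\pi+\dots+\pi^{\ell-1}).$$
The diagonal entries are $1+\varepsilon$. For $i\neq j$, exactly one of these powers of $\pi$ sends $\delta_j$ to $\pm\delta_i$. It collects one minus sign for each flag of $G_{A,B}$ from $j$ included to $i$ excluded, so the entry is $2(-1)^{d(j,i)}$. ∎

Thus $\mathrm{HV}$ transforms under partial duality in the same way as $\mathrm{HU}$, by the argument of Corollary 3.3.

We now recover the expression of [9, §5.3]. Let $G_i$ be $G$ with the flag $i$ erased. Let $G_{ij}$ be $G$ with the flags $i$ and $j$ joined into a new edge $e$. Let $\check G_{ij}$ be $G_{ij}$ with an extra flag inserted immediately after $i$. For $G'=G_{ij}$ or $\check G_{ij}$, put
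$$\Delta(G')=\mathrm{HU}_{G'^{\,e}-e}-\mathrm{HU}_{G'^{\,e}\vee e}.$$

**Corollary 3.6.**
$$\mathrm{HV}_G=\sum_i\mathrm{HU}_{G_i}\,x_i^2+\frac12\sum_{i\ne j}\Delta(G_{ij})\,x_i\cdot x_j+\frac\imath2\sum_{i\neq j}\Delta(\check G_{ij})\,x_i\cdot Jx_j .$$

The factor $\imath$ appears in the proof given in [9], though not in the displayed statement there.

*Proof.* We must show that
$$h_{ii}=\mathrm{HU}_{G_i},\qquad h_{ij}+h_{ji}=\Delta(G_{ij}),\qquad h_{ij}-h_{ji}=\Delta(\check G_{ij}).$$
The graphs on the right are built from $G$ by erasing flags, multiplying $\sigma$ on the right by the transposition $(i\,j)$, and inserting a flag after $i$. These operations commute with $G\mapsto G_{A,B}$: the first two by Lemma 1.1, and the third because $\iota_A$ fixes $i$. By Theorems 3.2 and 3.5 we may therefore assume that $G$ is edgeless, so that $h_{ij}=\eta_{ij}(G)$. The first identity is then clear.

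If $i$ and $j$ lie on different vertices, the transposition merges these vertices. Cutting $e$ and deleting $e$ then give the same parities, and both sides of the last two identities vanish. They also vanish if a vertex containing neither $i$ nor $j$ is even.

In the remaining case, the common vertex reads counterclockwise: $j$, then $p$ flags, then $i$, then $q$ flags. The transposition splits it into two vertices. Their degrees are $p,q$ when $e$ is deleted and $p+1,q+1$ when $e$ is cut. Hence
$$\Delta(G_{ij})=2^{v(G)+1}\big(\mathbf 1_{p,q\text{ odd}}-\mathbf 1_{p,q\text{ even}}\big)=2^{v(G)}\big((-1)^{p+1}+(-1)^{q+1}\big)=h_{ij}+h_{ji}.$$
The extra flag of $\check G_{ij}$ replaces $q$ by $q+1$, which gives $h_{ij}-h_{ji}$. ∎

**Example 3.7 (Bridge).** Take one edge joining two vertices, each with one flag. The weights $t$ and $t\Omega^2$ correspond to two vertices of degree $1$ and to two vertices of degree $2$, respectively. The weight $\Omega$ corresponds to one vertex of degree $2$. The weight $\Omega t^2$ corresponds to one vertex of degree $4$, on which the original flags are opposite. Hence
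$$\mathrm{HU}=4t,\qquad \mathrm{HV}=2\Omega\,(x_1-x_2)^2+2\Omega t^2\,(x_1+x_2)^2 .$$
The ratio $\mathrm{HV}/\mathrm{HU}$ is the quadratic form of the propagator in §2.1, as it should be.

## 4 The critical model $\Omega=1$

The factorization of $\mathrm{HU}$ over faces is proved in [9, §§2 and 6.1] through bijections between classes of subgraphs. It can be read directly from (3.1).

**Proposition 4.1.** *For a face $\gamma$, let $f(\gamma)$ be its number of flags, and let $a$ run over its half-edges, with $t_a=t_e$ for $a\in e$. Then*
$$\mathrm{HU}_G(1,t)=\prod_{\gamma}\Big\{\prod_{a}(1+t_a)-(-1)^{f(\gamma)}\prod_{a}(1-t_a)\Big\}.$$

*Proof.* Absorb the factor $t_e$ of $t^E$ into the column $u_e$ of $N$. At $\Omega_e=1$, the columns $b=u_e$ and $b=v_e$ both take the form
$$(1+t_e)\,b-(1-t_e)\,\rho\,\iota_E\,b .$$
Hence $\mathrm{HU}_G(1,t)=\prod_e(1+t_e)^2\det(1-\pi)$ with $\pi\delta_a=\varepsilon_a\delta_{\rho\iota_S\iota_Ea}$. Here $\varepsilon_a$ equals $(1-t_a)/(1+t_a)$ on half-edges, $-1$ on flags, and $1$ on the other slots. As in Step 3, the cycles of $\pi$ are the faces of $G$, and Lemma 3.1 concludes. ∎

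**Remark 4.2.** For $0<t_e<1$, every face that meets an edge has a positive factor. The other faces are isolated vertices. Since the coefficients in Theorem 3.2 are nonnegative, $\mathrm{HU}_G>0$ for all positive $\Omega$ and $t$, unless $G$ has an isolated vertex with an even number of flags. This is the nondegeneracy needed for the Gaussian integration in Remark 2.2. Theorems 3.2 and 3.5 hold without it.

## Conclusion and outlook

The four operations of the reduction relation are the four choices of signs on the short and long vectors of an edge. The factor $2^{v(G^A)}$ and the admissibility condition both come from the value $1-(-1)^{\deg v}$ attached to a signed cycle. The second hyperbolic polynomial comes from the adjugate of the same matrix.

Step 1 of the proof does not use the form of $K$ on the edges, whereas Step 2 uses that $K$ is diagonal on the short and long vectors. It would be interesting to know which expansion replaces it for propagators in a magnetic field, where $K$ acquires an antisymmetric part.
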